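# Interface Ground States of the Ferromagnetic XXZ Model in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite-volume ground states of the spin-$S$ XXZ ferromagnet on $\mathbb Z^2$, for every spin and every anisotropy $1<\Delta<\infty$. We prove that a pure ground state which is not fully polarized has exactly one interface on large scales. If the interface is diagonal, even along a single sequence of scales, then the state is one of the known zero-energy product states. The list of diagonal interface ground states is therefore complete. In all other cases the interface is a graph over a coordinate axis, with slope bounded away from the diagonals. The proof cuts the interface by local measurements and moves the pieces by lattice translations.

**Keywords:** anisotropic Heisenberg ferromagnet, XXZ model, ground states, interfaces, surface tension.

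## 1. Introduction and main results

The ground states of the ferromagnetic XXZ chain are completely known. Alcaraz, Salinas and Wreszinski [1] and Gottstein and Werner [10] found the kink states. Matsui [15] and Koma and Nachtergaele [12] proved that kinks, antikinks and the two polarized states exhaust the pure ground states.

The kink formula also produces ground states with a diagonal interface in every dimension, and their excitations were studied in [3, 19]. Starr [19, Chapters 1 and 2] poses the problem of finding all interface ground states in dimension two and higher, and proposes the zero-energy states as the place to begin. We know of no completeness theorem for $\Delta>1$ beyond one dimension. There a kink costs finite energy. In two dimensions an interface has infinite energy, it can bend, and the diagonal one carries gapless excitations.

We consider $\mathbb Z^2$ with spin $S\in\{\frac12,1,\frac32,\dots\}$ and the nearest-neighbor interaction
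$$h_{xy}=S^2-S^3_xS^3_y-\Delta^{-1}(S^1_xS^1_y+S^2_xS^2_y),\qquad \Delta=\tfrac12(q+q^{-1}),\quad 0<q<1 .$$
A state $\omega$ is a *ground state* if $\omega(X^*[H,X])\ge0$ for all local $X$, where $H=\sum_b h_b$. Every ground state is a mixture of pure ground states [6].

Let $|z\rangle$ be the spin-$S$ unit vector proportional to $(|{\uparrow}\rangle+z|{\downarrow}\rangle)^{\otimes 2S}$. The known pure ground states are the polarized states $\omega_\uparrow,\omega_\downarrow$ and the states $\omega_{s,z}$ given by
$$\bigotimes_{x\in\mathbb Z^2}|z\,q^{s\cdot x}\rangle,\qquad s\in\{\pm1\}^2,\quad z\in\mathbb C\setminus\{0\}.$$

To describe a state on large scales, measure all the $S^3_x$ and form the random function $\sigma_R(\xi)=S^{-1}S^3_{\lfloor R\xi\rfloor}$ on $\mathbb R^2$. For $E\subset\mathbb R^2$ let $\chi_E$ equal $1$ on $E$ and $-1$ elsewhere. We call $E$ a *profile* of $\omega$ if
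$$\limsup_{R\to\infty}\ \mathrm{Prob}_\omega\Big(\int_{|\xi|<K}|\sigma_R-\chi_E|<\epsilon\Big)>0\qquad\text{for all }K,\epsilon>0 .$$
Sets are identified up to null sets. For a ground state, $\sigma_R$ is close to some profile with probability tending to one (Section 2).

**Theorem 1.1.** *Let $\omega$ be a pure ground state on $\mathbb Z^2$. Exactly one of the following holds.*

1. *$\omega=\omega_\uparrow$ or $\omega=\omega_\downarrow$.*
2. *$\omega=\omega_{s,z}$ for some $s$ and $z$.*
3. *There is $p<1$ such that every profile of $\omega$ is, up to a symmetry of the square, of the form $\{\xi_2>f(\xi_1)\}$ with $f(0)=0$ and Lipschitz constant at most $p$.*

In case 3 the graph of $f$ is a geodesic for the surface tension defined in Section 3. The next theorem does not assume purity.

**Theorem 1.2.** *Let $\omega$ be a ground state on $\mathbb Z^2$ and let $s\in\{\pm1\}^2$. If*
$$\liminf_{R\to\infty}R^{-2}\sum_{|x|\le R}\big|\omega(S^3_x)-S\operatorname{sgn}(s\cdot x)\big|=0,$$
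*then $\omega=\int\omega_{s,z}\,d\lambda(z)$ for a probability measure $\lambda$ on $\mathbb C\setminus\{0\}$.*

So the leading order of the magnetization forces every bond into its exact zero-energy subspace. In particular, every pure ground state with a diagonal interface is a product state and breaks the $U(1)$ symmetry.

Both theorems fail for the Ising model. There every monotone staircase is a ground state, including a right-angled corner and a diagonal with defects, and so is a pair of opposite quadrants. We show that none of these defects, corners or crossings survives at any finite $\Delta$. Theorem 1.2 resembles Savin's theorem on flat minimizers of the Allen–Cahn functional [18], although we have no maximum principle here.

We do not decide which slopes occur in case 3, nor do we list the states of that type. For large $\Delta$ one expects the axis directions to occur, as the results of [4] in higher dimension suggest. We do not treat $d\ge3$.

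Several ingredients come from earlier work. Testing a ground state by local replacements goes back to [5], and cutting along polarized regions is the method of [12, 16]. Section 3 uses the standard blow-up and tiling arguments for interfacial energies [2, 9]. The measurement in Section 6 is modeled on finite quantum de Finetti theorems [7], and its analysis uses a local limit theorem, as does the equivalence of ensembles in [3]. The main new step is Proposition 7.1.

Section 2 collects basic properties of the model. Sections 3 and 4 determine the possible profiles. Sections 5–7 treat the diagonal interface on the lattice scale, and Section 8 completes the proofs. Unadorned constants $c,C$ depend only on $S$ and $\Delta$.

## 2. Properties of the XXZ Hamiltonian

For a bond $b$, let $B_b$ project onto the orthogonal complement of the two vectors with both spins up or both spins down. We call $b$ *broken* on the range of $B_b$. Since $S^2-\mathbf S_x\cdot\mathbf S_y\ge0$,
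$$cB_b\le h_b\le CB_b,\qquad h_b=B_bh_bB_b. \tag{2.1}$$

Put $u(x)=x_1+x_2$ and $w(x)=x_1-x_2$. Write each bond as $b=(x,y)$ with $u(y)=u(x)+1$, and define
$$h_b^+=h_b+SA\,(S^3_x-S^3_y),\qquad A=\sqrt{1-\Delta^{-2}}.$$
Decompose each spin into $2S$ spins $\frac12$. Then $h_b^+$ is the restriction of a sum of $(2S)^2$ projections onto vectors proportional to $|{\uparrow\downarrow}\rangle-q|{\downarrow\uparrow}\rangle$. Hence $0\le h_b^+\le CB_b$, and
$$\langle z,z'|h_b^+|z,z'\rangle=\frac{4S^2|qz-z'|^2}{(1+q^2)(1+|z|^2)(1+|z'|^2)}. \tag{2.2}$$

We use three known results.

- **(A)** On a finite connected set, the kernel of $\sum h_b^+$ is spanned by the vectors $\bigotimes_x|zq^{u(x)}\rangle$ ([1]; [19, Chapter 2]).
- **(B)** For any spin, consider the chain Hamiltonian $\sum h_b^+$ on the incomplete tensor product that is down at $-\infty$ and up at $+\infty$. Its kernel is spanned by the kink vectors, one for each magnetization, and there is a spectral gap above it ([11, 12, 13]; [19, Chapter 3]).
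- **(C)** If $\omega$ is pure and $X$ is local, then $\omega(XY)-\omega(X)\omega(Y)\to0$ uniformly over $\|Y\|\le1$ supported outside a growing ball [6, Theorem 2.6.10].

A *local operation* is a map $\Phi(X)=\sum_iK_i^*XK_i$, where the $K_i$ act on a finite set and $\sum_i K_i^*K_i=1$. For a positive functional $\rho$ define the *deficit*
$$\mathfrak d(\rho)=\sup_\Phi\rho(H-\Phi(H))\ge0 .$$
A ground state has deficit zero, because $\Phi(H)-H=\sum_i K_i^*[H,K_i]$. Every site has two bonds going up and two going down, so the change in energy may also be computed with $h^+$.

Suppose a local operation raises the energy of $\rho$ by $e$ and splits $\rho$ into branches $\rho^i$, according to a measurement outcome. We can follow it by an operation that depends on $i$. Therefore
$$\sum_i\mathfrak d(\rho^i)\le\mathfrak d(\rho)+e. \tag{2.3}$$

One local operation is *pasting*: discard the spins of a finite set and prepare them in a given state. If the two ends of a bond $b$ on the boundary of that set have mean magnetizations $Sm$ and $Sm'$, then (2.1) gives
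$$\text{new energy of }b\ \le\ C(1-mm'). \tag{2.4}$$
Pasting up spins into a box of side $R$ shows that $\rho$ has energy at most $CR+\mathfrak d(\rho)$ there, for any state $\rho$.

For a ground state, $\sigma_R$ therefore has locally bounded expected total variation, and its laws are tight in $L^1_{\rm loc}$. Every limit law is carried by functions $\chi_E$ with $E$ a profile. By its definition, the set of profiles is closed in $L^1_{\rm loc}$.

**Lemma 2.1.** *If $\omega$ is pure and $\omega(h_b^+)=0$ for all $b$, then $\omega$ is $\omega_\uparrow$, $\omega_\downarrow$, or some $\omega_{(1,1),z}$.*

*Proof.* Let $X$ be local, and let $y,y'$ lie outside its support with $u(y)=u(y')$. By (A), $\omega(XY_y)=\omega(XY_{y'})$ for every one-site observable $Y$. Let $y'\to\infty$ and use (C). It follows that $\omega$ is a product state, and by purity it is a product of vectors.

After the diagonal rescaling that removes the factor $q$, (A) says that the vector on each bond is a symmetric tensor in $4S$ spins $\frac12$. A symmetric tensor that factorizes across a cut is a tensor power. So the vector on the bond is $|z\rangle\otimes|qz\rangle$ with $z\in\mathbb C\cup\{\infty\}$. ∎

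Given states $\rho_n$ and scales $R_n\to\infty$, we write $\rho_n\to E$ in $O\subset\mathbb R^2$ if
$$\int_O\big|S^{-1}\rho_n(S^3_{\lfloor R_n\xi\rfloor})-\chi_E(\xi)\big|\,d\xi\to0 .$$
If this holds for all bounded $O$, and $\mathfrak d(\rho_n)\to0$, we call $(\rho_n)$ a *minimizing sequence with limit $E$*.

**Lemma 2.2.** *If $E$ is a profile of a pure ground state $\omega$, there is a minimizing sequence with limit $E$ that converges to $\omega$ on local observables.*

*Proof.* Fix $n$ and put
$$Y=\int_{R^{-1/2}<|\xi|<n}|\sigma_R-\chi_E| .$$
There is $p_n>0$ such that $\mathrm{Prob}(Y<1/n)\ge p_n$ for arbitrarily large $R$. Let $g$ be smooth, equal to $0$ below $1/n$ and to $\pi/2$ above $2/n$. Measure with the operators $\cos g(Y)$ and $\sin g(Y)$.

A hop across one bond changes $Y$ by $O(R^{-2})$. The corresponding matrix element of $h_b$ is multiplied by $\cos(g(Y)-g(Y'))=1-O_n(R^{-4})$. So the total energy increases by $O_n(R^{-2})$.

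Let $\rho_n$ be the normalized first branch. There $Y\le2/n$, and $\mathfrak d(\rho_n)\le O_n(R^{-2})/p_n$ by (2.3). The observable $Y$ is supported at distance of order $\sqrt R$ from the origin. By (C), it suffices to choose $R=R_n$ large enough. ∎

## 3. The surface tension

We use standard facts about sets of finite perimeter [14]: blow-up at the reduced boundary $\partial^*E$, approximation by polygons, Reshetnyak's continuity theorem, and the coarea formula. We write $\nu_E$ for the inner normal and $\mathcal H^1$ for length measure.

Let $\mu_n$ give mass $R_n^{-1}\rho_n(h_b)$ to the midpoint of $b/R_n$. If $\rho_n\to E$ and the $\mu_n$ are locally bounded, then $E$ has locally finite perimeter, since $|S^3_x-S^3_y|\le CB_b$. We pass to a subsequence with $\mu_n\to\mu$.

For a unit vector $\nu$, let $Q_\nu$ be the open unit square centered at $0$ with a side orthogonal to $\nu$. Define
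$$\tau(\nu)=\inf\big\{\liminf\mu_n(Q_\nu):\ R_n\to\infty,\ \rho_n\to\{\xi\cdot\nu>0\}\text{ in }Q_\nu\big\},$$
and extend $\tau$ homogeneously to $\mathbb R^2$. It is bounded on unit vectors and invariant under the symmetries of the square. Put
$$P_\tau(E;O)=\int_{O\cap\partial^*E}\tau(\nu_E)\,d\mathcal H^1 .$$

**Lemma 3.1.** *(a) If $\rho_n\to E$ in an open set, then $\mu\ge P_\tau(E;\cdot)$ there.*

*(b) For a bounded polygonal set $E$ and any $R_n\to\infty$, there are states $\rho_n\to E$ with $\mu=P_\tau(E;\cdot)$.*

*Proof.* (a) At almost every $\xi\in\partial^*E$ the blow-up of $E$ is a half-plane with normal $\nu=\nu_E(\xi)$. Also $r^{-1}\mu(\xi+rQ_\nu)$ tends to the density of $\mu$ with respect to length on $\partial^*E$. Take $r_j\to0$ and then $n_j$ large, and translate $\rho_{n_j}$ by the lattice vector nearest to $-R_{n_j}\xi$. At the scales $r_jR_{n_j}$ this is an admissible sequence in the definition of $\tau(\nu)$. So the density is at least $\tau(\nu)$.

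(b) Fix $\epsilon>0$ and an edge with normal $\nu$. There are $r>1/\epsilon$ and a state with energy at most $r(\tau(\nu)+\epsilon)$ in $rQ_\nu$, whose magnetization differs from that of the half-plane by at most $\epsilon^2$ on average. Among the concentric squares of side between $(1-\epsilon)r$ and $r$, choose one along whose boundary the total difference is at most $C\epsilon r$.

Line up disjoint lattice translates of the state on this square along the dilated edge. Leave gaps of size $O(1)$, and stop $O(r)$ short of the vertices. Make all other spins up or down according to $E$. By (2.4), the boundary bonds and the gaps cost at most $C(\epsilon r+1)$ per square, and each vertex costs $O(r)$.

Let $n\to\infty$, then $\epsilon\to0$, and take a diagonal sequence. The total mass of $\mu_n$ is then asymptotically at most $P_\tau(E;\mathbb R^2)$, and (a) identifies $\mu$. ∎

**Proposition 3.2.** *The function $\tau$ is a norm. With $a=2S^2A$, every unit vector $\nu$ satisfies*
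$$c\,(|\nu_1|-|\nu_2|)^2\le\tau(\nu)-a(|\nu_1|+|\nu_2|)\le C\,(|\nu_1|-|\nu_2|)^2. \tag{3.1}$$

*Proof.* Approximating a line by fine zigzags and applying Lemma 3.1(b) gives the triangle inequality. Positivity follows from (3.1), which we prove for $\nu_1,\nu_2\ge0$.

Suppose $\rho_n$ converges to the half-plane in $Q_\nu$. Let $0\le\varphi\in C^1_c(Q_\nu)$, and let $J$ be the integral of $\varphi$ along the boundary line. Summation by parts gives
$$R_n^{-1}\sum_b\varphi(b/R_n)\rho_n(h_b^+)\to\mu(\varphi)-a(\nu_1+\nu_2)J, \tag{3.2}$$
$$R_n^{-1}\sum_x\varphi(x/R_n)\rho_n(S^3_x-S^3_{x'})\to-2S(\nu_1-\nu_2)J,\qquad x'=x+(1,-1). \tag{3.3}$$

The sites $x$ and $x'$ have the common neighbor $y=x+(1,0)$. On these three sites, let $\Pi$ project onto the kernel of $h^+_{xy}+h^+_{x'y}$, and let $B$ project onto the complement of the two polarized vectors. These projections commute, and $1-\Pi\le B$. The operator $D=S^3_x-S^3_{x'}$ satisfies $D=BDB$, and $\Pi D\Pi=0$ by (A). Hence
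$$|\rho_n(D)|\le C\rho_n(1-\Pi)^{1/2}\rho_n(B)^{1/2}\le C\rho_n(h^+_{xy}+h^+_{x'y})^{1/2}\rho_n(h_{xy}+h_{x'y})^{1/2}.$$

Choose a sequence attaining $\tau(\nu)$. By Lemma 3.1(a) it has $\mu(\varphi)=\tau(\nu)J$. Then (3.2), (3.3) and the Cauchy–Schwarz inequality give the lower bound in (3.1).

For the upper bound it is enough to consider $\nu$ proportional to $(1-p,1+p)$ with $|p|\le\frac12$. Use the state $\bigotimes_x|q^{u(x)-pw(x)}\rangle$. By (2.2), its $h^+$ energy is at most $Cp^2$ per unit length. Now apply (3.2). ∎

**Proposition 3.3.** *For a minimizing sequence with limit $E$ we have $\mu=P_\tau(E;\cdot)$. Moreover, $E$ minimizes $P_\tau$ with respect to changes in bounded sets.*

*Proof.* The $\mu_n$ are locally bounded by the energy bound following (2.4). Let $F$ have locally finite perimeter and agree with $E$ outside the open disc $U_r$ of radius $r$. Approximate $F\cap U_{r+1}$, in area and in perimeter, by polygonal sets $E_j$.

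Paste the states that Lemma 3.1(b) provides for $E_j$ into $\rho_n$, inside the disc of radius $r'R_n$. Average over $r'\in(r,r+\eta)$, where $0<\eta<1$. Since $\mathfrak d(\rho_n)\to0$, (2.4) yields
$$\mu(U_r)\le P_\tau(E_j;\overline{U_{r+\eta}})+\frac C\eta\int_{U_{r+\eta}\setminus U_r}|\chi_{E_j}-\chi_E| .$$
Let $j\to\infty$, using Reshetnyak's theorem, and then let $\eta\to0$. We get $\mu(U_r)\le P_\tau(F;\overline{U_r})$. Together with Lemma 3.1(a), this proves both claims. ∎

## 4. The shape of the profiles

Divide the nonzero vectors of $\mathbb R^2$ into eight *classes*: the four diagonal rays and the four open sectors between them. Write $t\sim t'$ if $\tau(t+t')=\tau(t)+\tau(t')$. This is a closed relation.

Related vectors belong to the same class. Indeed, suppose $t\sim t'$ have different directions. Then $\tau$ is linear on the closed cone they span. If the cone contained a diagonal, (3.1) would force $\tau$ to agree with $a(|\nu_1|+|\nu_2|)$ to first order there. By linearity the two would agree on a subcone, contradicting the lower bound in (3.1).

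**Proposition 4.1.** *Let $E$ minimize $P_\tau$ with respect to changes in bounded sets. Then $E$ is empty, the whole plane, a half-plane with diagonal boundary, or, up to a symmetry of the square, a set $\{\xi_2>f(\xi_1)\}$ with $f$ Lipschitz of constant less than $1$. In the last case almost all tangents of the graph are related to one another by $\sim$.*

*Proof.* Assume that $E$ and its complement have positive measure. Since $\tau$ is invariant under a quarter turn, $P_\tau$ is the $\tau$-length of the boundary.

For almost every $r$, the oriented boundary of $E$ in $U_r$ is an integral $1$-current. By [8, 4.2.25] it decomposes without cancellation into simple closed curves and simple arcs with endpoints on the circle.

No other family of curves in $\overline{U_r}$ with the same total boundary has smaller $\tau$-length. To see this, note that such a family is the jump set, counted with multiplicity, of an integer-valued function $g$ that equals $1_E$ outside the disc. By the coarea formula, $\{g\ge1\}$ is a competitor for $E$ that costs no more than the family does. Consequently:

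- There are no closed curves.
- An arc from $\alpha$ to $\beta$ has length $\tau(\beta-\alpha)$. A linear functional supporting $\tau$ at $\beta-\alpha$ therefore equals $\tau$ on almost every tangent. So the tangent at almost every point $\xi$ of the arc satisfies $t(\xi)\sim\xi-\alpha$.
- Exchanging the endpoints of two arcs does not lower the sum of their lengths.

Take admissible radii $r_j\to\infty$ and a typical point $\xi_0\in\partial^*E$. Let its arc in $U_{r_j}$ run from $\alpha_0$ to $\beta_0$. Pass to a subsequence with $\beta_0/r_j\to e$. Let $\xi$ be any other typical point, on an arc from $\alpha$ to $\beta$. The last two properties give
$$\tau(\beta_0-\alpha)+\tau(\beta-\alpha_0)\ge\tau(\alpha)+\tau(\beta)+\tau(\alpha_0)+\tau(\beta_0)-C(|\xi|+|\xi_0|).$$
This also holds if the two arcs coincide. By the triangle inequality,
$$\tau(\beta_0-\alpha)\ge\tau(\beta_0)+\tau(\alpha)-C(|\xi|+|\xi_0|).$$
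Any limit point $e'$ of $-\alpha/r_j$ thus satisfies $e\sim e'$ and $e'\sim t(\xi)$. So almost all tangents of $\partial^*E$ lie in the class of $e$.

If this class is a diagonal ray, $E$ is a half-plane. Otherwise we may assume that $\chi_E$ is nondecreasing in the directions $(1,1)$ and $(-1,1)$. Then $E$ is the epigraph of a $1$-Lipschitz function.

Comparison with chords shows that each bounded piece of the graph is a geodesic. A limit of the corresponding supporting functionals equals $\tau$ on almost every tangent. The closed cone on which it equals $\tau$ consists of mutually related vectors. Hence this cone, with the origin removed, lies within the open sector. ∎

## 5. Existence of fully polarized regions

**Lemma 5.1.** *Let $(\rho_n)$ be a minimizing sequence with limit $E$. Let $\mathcal R$ be a closed rectangle with diagonal sides, contained in an open set $O$ on which $\chi_E$ is constant. Then there is a minimizing sequence $(\rho_n')$ with the same limit which is exactly polarized on $R_n\mathcal R$, and which differs from $\rho_n$ by $o(1)$ in norm outside $R_nO$. Also $\rho_n(h_b)\to0$ uniformly for $b\subset R_n\mathcal R$.*

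*Proof.* Say $\chi_E=1$ on $O$. Enlarging $R_n\mathcal R$ gives order $R_n$ disjoint surrounding circuits in a compact part of $R_nO$. Give each circuit thickness two in the coordinates $u,w$, so that it is connected.

By Proposition 3.3 and (2.1), the expected number of broken bonds in that region is $o(R_n)$. So we can choose a circuit $\Gamma$ with
$$\sum_{b\cap\Gamma\ne\emptyset}\rho_n(B_b)\to0$$
and with average magnetization tending to $S$. A connected set without broken bonds is all up or all down. Hence the projection $P$ onto "all up on $\Gamma$" satisfies $\rho_n(P)\to1$.

Measure $P$. Since $B_b$ commutes with $P$, (2.1) shows that the energy changes by at most $C\sum_{b\cap\Gamma\neq\emptyset}\rho_n(B_b)=o(1)$. On success, paste up spins inside $\Gamma$. This removes all the energy inside and adds none. Let $\rho'_n$ be this branch, normalized. By (2.3), both its deficit and the removed energy tend to zero. ∎

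## 6. Cutting a diagonal interface

### 6.1 Columns

A *column* is a set $\{x:w(x)=w\}$. In this section columns are infinite. Their Hilbert space is the incomplete tensor product that is down for $u\le0$ and up for $u>0$. Translation by $(1,1)$ preserves each column and raises $u$ by $2$.

The bonds between columns $w$ and $w+1$ form a zigzag chain, which we call *layer* $w$. Let $H_w$ be the sum of $h_b^+$ over the layer, and let $\mathcal B_w\ge1$ be its number of broken bonds. The fields in $h^+$ telescope to $-a$, so
$$H_w\le C\mathcal B_w,\qquad \mathcal B_w\le C(1+H_w). \tag{6.1}$$

With the convention $\operatorname{sgn}0=-1$, define the following sums over column $w$:
$$N_w=\sum_x\big(S\operatorname{sgn}u(x)-S^3_x\big),\qquad D_{w,t}=\sum_x\big|S^3_x-S\operatorname{sgn}(u(x)-t)\big| .$$
The second counts defects relative to a sharp step at height $t$. These operators are diagonal, and comparing neighboring sites gives
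$$|N_w-N_{w+1}|+|D_{w,t}-D_{w+1,t}|\le C\mathcal B_w,\qquad \mathcal B_w\le C(1+D_{w,t}+D_{w+1,t}). \tag{6.2}$$
For a set $G$ of columns, $N_G$ and $D_{G,t}$ denote the sums over $G$.

For $r>0$ let $\Omega_G(r)=\bigotimes_{x\in G}|rq^{u(x)}\rangle$, and put $\Omega_G(re^{i\phi})=e^{i\phi N_G}\Omega_G(r)$. The *height* $t(z)$ is defined by $|z|=q^{-t(z)}$. In $\Omega_G(z)$ each $D_{w,t(z)}$ has mean at most $C$. Let $\Phi_G^N$ be the normalized component of $\Omega_G(r)$ with $N_G=N$. It does not depend on $r$.

Suppose $\ell$ consecutive columns are given parameters that interpolate geometrically from $z$ to $z'$, where $|\log(z'/z)|\le C$. By (2.2),
$$\text{the layers between them have total energy at most }C/\ell. \tag{6.3}$$

**Lemma 6.1.** *Let $G$ consist of an even number $m$ of consecutive columns. Let $H_G$ be the sum of its internal layers, and let $\Pi_G$ project onto the span of the $\Phi_G^N$. Then $H_G\Pi_G=0$ and $H_G\ge\gamma_m(1-\Pi_G)$ with $\gamma_m>0$.*

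*Proof.* The sites of $G$ on levels $u$ and $u+1$ form a connected path. Let $\hat H_u$ be the sum of $h^+_{xy}$ over all $x$ on level $u$ and all $y$ on level $u+1$. By (A) and (2.2), it has the same kernel as the sum over the bonds of the path. These are finite matrices, so $H_G\ge c_m\sum_u\hat H_u$.

The operator on the right commutes with the total spin of each level. If some level does not have maximal spin, the operator is bounded below by a positive constant. If all levels have maximal spin, it is the kink Hamiltonian of the chain with spin $mS/2$, and (B) applies. ∎

### 6.2 A measurement that locates the interface

A *block* $\bar G$ consists of $m+2$ consecutive columns, with $m$ even. Number them $0,\dots,m+1$. Its interior is $G=\{1,\dots,m\}$, and its outer columns are $O=\{0,m+1\}$. Put $\mathcal B=\mathcal B_0+\mathcal B_m$.

If the interior is replaced by $\Omega_G(z)$, the energy of the two boundary layers becomes an operator $V_z\ge0$ on $O$. By (6.1) and (6.2),
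$$V_z\le C(1+D_{O,t(z)}),\qquad V_z\,\Omega_O(z)=0. \tag{6.4}$$

In $\Omega_G(z)$, the variable $N_G$ is a sum of independent Bernoulli variables, up to signs. Its mean is $mSt(z)+O(m)$. Its variance, and the derivative of its mean with respect to $t(z)$, lie between $cm$ and $Cm$.

We define the *test* of $G$ as follows. Let $W=\lfloor m^{1/4}\rfloor$. Partition $\mathbb Z$ into windows $I$ of $W$ consecutive integers, with a uniformly random offset. Let $t_I$ be the height at which the mean of $N_G$ equals $\min I$.

First measure $\Pi_G$. If the result is $0$, the test *fails*. Otherwise measure with the operators
$$|e_{I,\phi}\rangle\langle e_{I,\phi}|\,\frac{d\phi}{2\pi},\qquad e_{I,\phi}=\sum_{N\in I}e^{iN\phi}\Phi_G^N,$$
and report $z=q^{-t_I}e^{i\phi}$. Integrating over $\phi$ gives the projection $\Pi_I$ onto the span of the $\Phi_G^N$ with $N\in I$. Note that
$$|t_I-N/(mS)|\le C\qquad(N\in I). \tag{6.5}$$

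**Lemma 6.2.** *For every $\delta>0$ there are an even $m\ge1/\delta$ and $C_\delta\ge1$ such that every state $\rho$ of a block satisfies:*

- *(a) the probability of failure is at most $C_\delta\,\rho(H_{\bar G})$;*
- *(b) the expectation of $V_z$ on the event of success is at most $\delta+C_\delta\,\rho(H_{\bar G})$;*
- *(c) $\rho\big((1-\Pi_G)\mathcal B(1-\Pi_G)\big)\le C_\delta\,\rho(H_{\bar G})$.*

*Proof.* Part (a) follows from Lemma 6.1. For the other parts we use the following observation. If $0\le X\le C_m(1+H_{\bar G})$ as quadratic forms, then
$$X\le2\|\Pi_{\bar G}X\Pi_{\bar G}\|+C_m'H_{\bar G}. \tag{6.6}$$
To prove this, split a vector into its parts in the kernel and orthogonal to the kernel, and use the gap of Lemma 6.1.

*Form bounds.* Put $\Lambda_I=1+D_{G,t_I}$. Up to translation there are finitely many windows, so $\|\Lambda_I^{1/2}\Pi_I\|\le C_m$. By (6.2), $1+D_{O,t_I}\le C\Lambda_I\mathcal B$. Let $1_I$ be the spectral projection of $N_G$ for $I$. Then
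$$\|(1+D_{O,t_I})^{1/2}\Pi_I\psi\|=\big\|\Pi_I\Lambda_I^{1/2}\cdot\Lambda_I^{-1/2}(1+D_{O,t_I})^{1/2}1_I\psi\big\|\le C_m\|\mathcal B^{1/2}1_I\psi\|.$$
Summing the squares over $I$ gives
$$\sum_I\Pi_I(1+D_{O,t_I})\le C_m\mathcal B. \tag{6.7}$$

Next, $\mathcal B$ commutes with $N_G$, and $\mathcal B\le C(\Lambda_I+D_{O,t_I})$. So (6.7) gives $\Pi_G\mathcal B\Pi_G\le C_m\mathcal B$, and hence $(1-\Pi_G)\mathcal B(1-\Pi_G)\le C_m\mathcal B$. This last operator vanishes on the kernel of $H_{\bar G}$. Now (6.1) and (6.6) prove (c).

The quantity in (b) is $\rho(X)$, where $X$ is the average over the offset of
$$\sum_I\int|e_{I,\phi}\rangle\langle e_{I,\phi}|\otimes V_z\,\frac{d\phi}{2\pi}.$$
By (6.4) and (6.7), $X\le C_m\mathcal B$. It remains to show that $\|\Pi_{\bar G}X\Pi_{\bar G}\|\to0$ as $m\to\infty$.

*The estimate on the kernel.* The operator $X$ commutes with $N_{\bar G}$ and with translation by $(1,1)$. So it suffices to bound its expectation in $\Phi^M_{\bar G}$, uniformly for $0\le M<2S(m+2)$.

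Choose $r$ so that $N_G$ has mean $M$ in $\Omega_G(r)$. The height $t(r)$ then stays bounded. Let $P_G$ and $P_O$ be the laws of $N_G$ and $N_O$ in $\Omega_{\bar G}(r)$. We have
$$\Phi^M_{\bar G}=\sum_j\alpha_j\,\Phi_G^{M-j}\otimes\Phi_O^j,\qquad \alpha_j^2=\frac{P_G(M-j)P_O(j)}{\sum_iP_G(M-i)P_O(i)} .$$
For a sum of independent Bernoulli variables with standard deviation $\varsigma$, the point probabilities differ from the matching Gaussian density by $O(\varsigma^{-2})$, uniformly [17]. Hence $\alpha_j^2/P_O(j)$ is bounded, and it tends to $1$ for each fixed $j$.

Up to a phase, the outcome $(I,\phi)$ leaves on $O$ the vector
$$v_{I,\phi}=\sum_{j:\,M-j\in I}\alpha_je^{ij\phi}\Phi_O^j .$$
Let $I_0$ be the window containing $M$. Then $|t_{I_0}-t(r)|\le CW/m\to0$. For fixed $j$, the offset puts $M-j$ outside $I_0$ with probability at most $|j|/W\to0$.

For $I=I_0$, use (6.4) to replace $v_{I,\phi}$ by $v_{I,\phi}-\Omega_O(z)$. Each coefficient of this difference tends to zero in probability. For the other windows use $|t_I|\le C(1+|j|)$, which holds whenever $M-j\in I$. Since $D_{O,t}$ commutes with $N_O$, and $|j|\le D_{O,0}$ on $\Phi_O^j$, we obtain
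$$\langle\Phi_{\bar G}^M,X\Phi_{\bar G}^M\rangle\le C\sum_j\eta_j\,\langle\Phi_O^j,(1+D_{O,0})\Phi_O^j\rangle .$$
Here $\eta_j\to0$ for each $j$. Also $\eta_j$ is at most a constant times the sum of the probabilities of $N_O=j$ at two fixed heights, one on each side of the bounded range in use. The mean of $D_{O,0}$ is finite at both heights. Dominated convergence completes the proof. ∎

## 7. Moving the interface

**Proposition 7.1.** *For every sufficiently small $\delta>0$ there is $\theta>0$ such that the following holds for all large even $R$, with $L=\lfloor\theta R\rfloor$. Suppose that in the state $\rho$, for $|w|\le R$, all spins with $L<u\le9L$ are up and all spins with $-9L\le u<-L$ are down. Then every bond $b$ of layer $0$ with $|u|\le L$ satisfies*
$$\rho(h_b^+)\le4\,\mathfrak d(\rho)+C\delta .$$

The plan is to erase the interface near the origin and replace it by one with almost no energy. The two cut ends will be at different heights. We remove the difference by translating a piece of the interface, and we undo the translation far away, one lattice step at a time. Each such step can be made arbitrarily cheap.

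*Proof.* Regard the spins with $|w|\le R$ and $|u|\le L$ as a state of infinite columns, polarized outside $|u|\le L$. We construct an operation on these columns, and return to the lattice in Step 5. Take $m$ and $C_\delta$ from Lemma 6.2, and put $\kappa=1/(8C_\delta)$. Constants $K$ depend on $\delta$ but not on $\theta$ or $R$.

**Step 1: finding two places to cut.** Starting at column $1$, lay out $n=\lfloor R/(4(m+2))\rfloor$ consecutive disjoint blocks to the right. Visit them in order. At each block, perform the test with probability $\kappa$, and otherwise skip the block. Stop at the first success, and call the reported parameter $z_+$. If no test succeeds, put $z_+=1$. Do the same to the left, starting at column $0$, to obtain $z_-$.

We will erase all columns between the two stopping places, including the interiors of the two successful blocks. On a side without success we erase all $n$ blocks.

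Consider the right side. Let $\rho_g$ be the unnormalized state on reaching block $g$, and let $\pi_g$ be its mass. Let $\epsilon_g$ be the energy, in $\rho_g$, of the layers of block $g$ and of the layer joining it to the next block. Put $\epsilon^+=\sum_g\epsilon_g$.

Earlier tests act on other columns, so $\epsilon_g$ is part of the energy of $\rho$. All of it is erased if block $g$ is skipped. The erased energy is therefore at least $(1-\kappa)\epsilon^+\ge\frac78\epsilon^+$.

The probabilities of success add up to at most $1$. So Lemma 6.2(a) gives
$$\kappa\sum_{g\le n}\pi_g\le1+\kappa C_\delta\epsilon^+. \tag{7.1}$$
We will give the last erased column the state $\Omega(z_+)$. By Lemma 6.2(b) and (7.1), the expected energy of the new boundary layer, on success, is at most
$$\kappa\sum_g(\delta\pi_g+C_\delta\epsilon_g)\le\delta+\tfrac14\epsilon^+ .$$

If no test succeeds, that layer has energy at most $CL$. This event has probability $\pi_{n+1}\le n^{-1}\sum_{g\le n}\pi_g$, and hence
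$$L\pi_{n+1}\le K\theta(1+\epsilon^+). \tag{7.2}$$

The left side obeys the same estimates, with $\epsilon^-$ in place of $\epsilon^+$. Layer $0$ is always erased. Put
$$\mathcal E=\rho(H_0)+\epsilon^++\epsilon^- .$$

**Step 2: the difference in height.** Choose an integer $k$ with $|t(z_+)+2k-t(z_-)|\le1$. By (6.5), $|t(z_\pm)|\le2L$ for large $R$, so $2|k|\le4L+1$. We claim that
$$\mathbb E|k|\le K(1+\mathcal E). \tag{7.3}$$

The stopping place and the reported height are determined by the outcomes "skip", "fail" and "window $I$". The operators describing these outcomes commute with $N_G$ for every interior $G$, and with $N_w$ for every outer column. All these quantities therefore have a joint distribution.

Let $Y_g$ be the value of $N_w$ on the first column of block $g$, and let $G_g$ be the interior of that block. Set
$$\Xi_g=|Y_{g+1}-Y_g|+|N_{G_g}/m-Y_g| .$$
On success, (6.5) bounds $|S\,t(z_+)-Y_1|$ by $C$ plus the sum of $\Xi_g$ over the blocks reached. By (6.1) and (6.2),
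$$\rho_g(\Xi_g)\le C(m\pi_g+\epsilon_g).$$
Without success, $|S\,t(z_+)-Y_1|\le CL$. Now sum over $g$ and use (7.1) and (7.2). Do the same on the left, and use $|N_0-N_1|\le C\mathcal B_0$. This proves (7.3).

**Step 3: filling the gap.** Translate the columns to the right of the erased region by $k(1,1)$, as far as the region treated in Step 4. Fill the erased columns with product states whose parameters interpolate from $z_-$ to $z_+q^{-2k}$.

The two boundary layers have the energies found in Step 1. At least $2m$ columns were erased, so by (6.3) the interior costs at most $C/m\le C\delta$. The change in energy so far is at most
$$-\tfrac12\mathcal E+C\delta+K\theta(1+\mathcal E). \tag{7.4}$$

**Step 4: undoing the translation.** The columns $R/2\le w\le R$ have not been tested. Let $H_{\rm far}$ be the sum of their layers. Let $\rho^k$ be the branch with a given value of $k$, and let $p_k$ be its mass.

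One option is to replace the columns $R/2<w<R$ by $\Omega(1)$, translating column $R/2$ but not column $R$. The two end layers then cost at most $C_0L$, where $C_0$ depends only on $S$ and $\Delta$. If $\rho^k(H_{\rm far})\ge C_0Lp_k$, we use this option, and it does not increase the energy.

Now suppose that $\rho^k(H_{\rm far})<C_0Lp_k$. Take $m'$ and $C_{\delta'}$ from Lemma 6.2, for a number $\delta'$ to be chosen below. Place $n'=\lfloor R/(4(m'+2))\rfloor$ disjoint blocks in the far region. For small $\theta$ we have $|k|\le n'$. Choose $|k|$ of these blocks uniformly at random and test them. Across each chosen block, reduce the size of the translation by one step, in the following way.

- If the test reports $z$, replace the interior by an interpolation between the two required translates of $\Omega(z)$. By Lemma 6.2(b) and (6.3), the expected cost is at most $C\delta'p_k+C_{\delta'}\rho^k(H_{\bar G})$.
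- If the test fails, keep the interior and put the mismatch into one boundary layer. A relative translation by one step multiplies the number of broken bonds in that layer by at most $C$. The internal energy does not increase, because $\Pi_G$ commutes with $H_G$. By (6.1) and Lemma 6.2(c), the cost is at most $CC_{\delta'}\rho^k(H_{\bar G})$.

Tests in other blocks do not change the marginal of a given block. Each block is chosen with probability $|k|/n'$. So the cost in this branch is at most
$$C|k|\Big(\delta'p_k+\frac{C_{\delta'}}{n'}\rho^k(H_{\rm far})\Big)\le C|k|\,p_k\,(\delta'+C_{\delta'}m'\theta).$$

Sum over $k$ and use (7.3). Choose first $\delta'$ and then $\theta$ so small that this sum, together with the last term of (7.4), is at most $\delta(1+\mathcal E)$. For $\delta\le\frac14$, the total change in energy is then at most
$$-\tfrac14\mathcal E+C\delta. \tag{7.5}$$

**Step 5: returning to the lattice.** The columns $w=\pm R$ were not touched. Discard the part of the final state with $|u|>8L$, and paste the rest into $\{|w|<R,\ |u|\le8L\}$. The whole procedure is now a local operation on $\rho$.

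The cut at $|u|=8L$ costs at most $C$ times the expected number of defects on the boundary rows. The translated original spins are polarized there. All inserted product states have height at most $7L$ in absolute value. The same holds for the vectors $\Phi_G^N$ that enter through failed tests in Step 4. Each of those is a product state conditioned on an event of probability at least $c_{m'}$. Hence the cost is at most $C_{m'}Rq^{L}$, which tends to zero.

By (7.5), $\mathfrak d(\rho)\ge\frac14\mathcal E-C\delta$ for large $R$. Since $\mathcal E\ge\rho(h_b^+)$, the proposition follows. ∎

## 8. Remainder of the proof

**Corollary 8.1.** *If $(\rho_n)$ is a minimizing sequence with limit $\{\xi_1+\xi_2>0\}$, then $\rho_n(h_b^+)\to0$ for every bond $b$.*

*Proof.* After a fixed lattice translation we may assume that $b$ lies in layer $0$. Fix $\delta$, and take $\theta$ from Proposition 7.1. Apply Lemma 5.1 to two rectangles, one on each side of the diagonal, slightly larger than the two bands required by that proposition. The resulting sequence has deficit tending to zero, and it differs from $\rho_n$ by $o(1)$ on $b$. Hence $\limsup\rho_n(h_b^+)\le C\delta$. Let $\delta\to0$. ∎

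**Proof of Theorem 1.1.** Let $E$ be a profile of $\omega$, and let $(\rho_n)$ be given by Lemma 2.2. By Proposition 3.3, $E$ has one of the forms listed in Proposition 4.1.

Suppose $\chi_E$ is constant near the origin. Lemma 5.1 then gives $\omega(h_b)=0$ for all $b$. So $\omega$ is a mixture of $\omega_\uparrow$ and $\omega_\downarrow$, and by purity case 1 holds.

Suppose $E$ is a half-plane bounded by a diagonal through the origin. After a lattice symmetry, Corollary 8.1 gives $\omega(h_b^+)=0$ for all $b$. Lemma 2.1 then gives case 2, since a polarized state has no such profile.

If neither happens for any profile, then every profile is an epigraph with $f(0)=0$ and Lipschitz constant less than $1$. Suppose these constants were not bounded away from $1$. Then a sequence of profiles would have tangents converging to a diagonal. The tangents of each profile are related by $\sim$, this relation is closed, and a diagonal vector is related only to its positive multiples. So all tangents would converge uniformly to that diagonal. Since the set of profiles is closed, a diagonal half-plane would be a profile, which is a contradiction. Hence case 3 holds.

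The three cases exclude one another. A polarized state has only a constant profile, and $\omega_{s,z}$ has only the profile $\{s\cdot\xi>0\}$. ∎

**Proof of Theorem 1.2.** We may assume $s=(1,1)$. Take scales along which the hypothesis holds, and divide them by factors tending to infinity sufficiently slowly. The constant sequence $\rho_n=\omega$ is then minimizing, with limit $\{\xi_1+\xi_2>0\}$. By Corollary 8.1, $\omega(h_b^+)=0$ for all $b$.

The states with this property form a weak-$*$ closed face of the state space. By Lemma 2.1, its extreme points form the compact family $\omega_{s,z}$ with $z\in\mathbb C\cup\{\infty\}$, where $z=0$ and $z=\infty$ stand for the polarized states. By the Krein–Milman theorem, $\omega$ is the barycenter of a probability measure on this family. The hypothesis on the magnetization excludes mass at $0$ and at $\infty$. ∎
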